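\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lst}{\mathrm{list}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\tail}{\mathrm{tail}}

\title{Instance-Optimal Prefix Search in Compressed Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann [ISAAC 2019] store strings of total length $n$ over $\sigma$ characters in $O(n/\log_\sigma n)$ space on a comparison-based pointer machine, and search for a prefix of length $m$ in $O(\min(m\log\sigma,m+\log n))$ time. This is optimal for the hardest sets of strings. In the same model we obtain query time $O(m+\log N_m)$, where $N_m$ is the number of distinct prefixes of length at most $m$. Over a general ordered universe this is optimal for \emph{every} set of strings and every length, however much space is allowed. It is never worse than the earlier bound and can be quadratically better. The space is $O(\min(n_T/\log_\sigma n_T,\,g\log^\epsilon n))$, where $n_T\le n+1$ is the size of the trie, $g$ is the size of its smallest top DAG, and $\epsilon>0$ is any constant. As a by-product, we get time $O(\min(m\log\sigma,m+\log k))$ for $k$ strings in $O(g)$ space.
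\end{abstract}

\section{Introduction}
Let $S$ be a set of $k$ strings of total length $n$ in which $\sigma\ge2$ distinct characters occur. A \emph{string dictionary} for $S$ answers \emph{prefix queries}: given a pattern $P$ of length $m$, does some string of $S$ begin with $P$? Bille et al.~\cite{BGGLW} showed that pointers and character comparisons are enough to do this in $O(n/\log_\sigma n)$ space and $O(\min(m\log\sigma,m+\log n))$ time.

Neither bound can be improved as a function of $n$, $m$, and $\sigma$ alone. However, their time lower bound uses a specially constructed set, and a given set may be much easier to search. This raises the question of whether a compressed dictionary can always be as fast as the best uncompressed dictionary designed for that particular set and that particular pattern length. We show that it can. Moreover, the space stays worst-case optimal and is within a factor $O(\log^\epsilon n)$ of the best top tree compression of the trie.

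\subsection{Computational Models}
We use the model of~\cite{BGGLW}. A \emph{pointer machine} data structure consists of records with a constant number of fields, each holding a pointer, a character, or an $O(\log n)$-bit integer. Records are reached only through pointers, integers can be added and compared, and space is the number of records. A query is \emph{comparison-based} if it learns about $P$ only by comparing single characters of $P$ with stored characters. We use three-way comparisons; over the integers each amounts to two tests of the form $P[i]\le c$. Characters come from an arbitrary ordered universe, and $P$ may contain characters that do not occur in $S$. Our queries are deterministic, do not modify the structure, and use $O(m)$ scratch records.

\subsection{Previous work}
Storing the trie of $S$ with a biased search tree~\cite{BST} at each node is the classical linear-space solution. It has query time $O(\min(m\log\sigma,m+\log k))$.

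The dictionary of Bille et al.~\cite{BGGLW} has size linear in a \emph{top DAG}~\cite{BGLW} of the trie of logarithmic height. Its worst-case space bound comes from the construction of Dudek and Gawrychowski~\cite{DG}. Ganardi, Je\.z, and Lohrey~\cite{GJL} showed that any top DAG can be given logarithmic height at a constant factor in size. Together these results give $O(g)$ space and $O(\min(m\log\sigma,m+\log n))$ time, where $g$ is the size of a smallest top DAG. To our knowledge this is the best earlier bound for compressed tries in this model.

More is known on the word RAM. Succinct tries~\cite{RRS} answer queries in $O(m)$ time by hashing. Shibata, Ishihata, and Inenaga~\cite{SII} search acyclic automata in $O(m/\alpha+\log k)$ time, with $\alpha$ characters per word. Automata share only complete subtrees of the trie and can be exponentially larger than top DAGs. Ganardi~\cite{Gan} introduced contracting grammars, also over weighted alphabets, and used them to move to the $i$th child in a grammar-compressed tree in time logarithmic in the degree. None of these results matches the comparison complexity of each individual set.

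\subsection{Our results}
Let $T$ be the trie of $S$, with $n_T\le n+1$ nodes and height $h$. Let $N_m$ be the number of nodes of depth at most $m$. Throughout, $g$ is the size of an arbitrary top DAG of $T$, for instance a smallest one.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. Every set $S$ has a string dictionary on a comparison-based pointer machine that uses
\[O\big(\min(n_T/\log_\sigma n_T,\ g\log^\epsilon n)\big)\]
space and finds the longest matching prefix of any pattern of length $m$ in $O(m+\log N_m)$ time.
\end{theorem}

Since $N_m\le\min(2\sigma^m,1+mk)$, the time is always $O(\min(m\log\sigma,m+\log k))$. The space is always $O(n/\log_\sigma n)$. Thus Theorem~\ref{thm:main} implies the main theorem of~\cite{BGGLW}.

For an example of the gain, let $\Sigma=\{0,\dots,2^r-1\}$. Let $S$ consist of the strings $0^ia$ with $0\le i<r$ and $a\in\Sigma\setminus\{0\}$, and the strings $0^rw$ with $w\in\Sigma^r$. For $m=r$, each of $m\log\sigma$, $\log k$, and $\log n$ is $\Theta(r^2)$, and so is the sum of the logarithms of the degrees along $0^r$. In contrast, $m+\log N_m=\Theta(r)=\Theta(\sqrt{\log n})$.

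Call $S$ \emph{separated} if between any two characters occurring in $S$ the universe has a character that does not occur in $S$. This is automatic over a dense order. Over the integers it is achieved by doubling all characters, which preserves the shape of the trie.

\begin{theorem}\label{thm:lower}
For every separated set $S$ and every $1\le m\le h$, any deterministic comparison-based algorithm for prefix queries on $S$ makes $\Omega(m+\log N_m)$ comparisons on some pattern of length at most $m$.
\end{theorem}

Some assumption of this kind is needed: if $S$ contains all strings of length $m$ over the whole universe, no comparisons are necessary. The upper bounds do not use it. We also obtain the following bound with no space overhead. It is much easier than Theorem~\ref{thm:main} and close to what the tools of~\cite{BGGLW,Gan} provide.

\begin{theorem}\label{thm:simple}
Every set $S$ has a string dictionary on a comparison-based pointer machine with $O(g)$ space and $O(\min(m\log\sigma,m+\log k))$ query time.
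\end{theorem}

We leave open whether the time of Theorem~\ref{thm:main} is possible in $O(g)$ space. We make no claim about preprocessing time.

\subsection{Techniques}
In an uncompressed trie, time $O(m+\log N_m)$ follows from biased search with weight $2^{-i}/N_i$ on each node of depth $i$. These weights do not survive compression. One node of a top DAG may stand for trie nodes at exponentially many depths, and the right bias depends on the distance to depth $m$, which we call the \emph{horizon}. Our main contribution is to show that $O(\log^\epsilon n)$ biases per node serve all depths and all horizons. There are three ingredients.
\begin{itemize}
\item A linear-space structure for biased search in a DAG with arbitrary branching probabilities. It extends the heavy-forest method of~\cite{BLRSSW} and the weighted ancestor structure of~\cite{BGGLW}. In those papers and in~\cite{Gan}, the probabilities are induced by weights on the sinks.
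\item Away from the horizon, we weight each continuation of the search by a factor exponentially small in its length. Different horizons share these weights through a decomposition modeled on Fenwick trees~\cite{Fen}.
\item Near the horizon such discounting fails, since the trie may grow rapidly just beyond it. There we track the \emph{delay} of the search, which is its depth minus the least depth of the current DAG node. We use geometric means of exact counts over a window of delays, and show that the errors telescope over all scales of delay.
\end{itemize}

\subsection{Roadmap}
Section~\ref{sec:prelim} turns a top DAG into a search graph, and Section~\ref{sec:biased} gives the biased search structure. Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}. Section~\ref{sec:rounds} sets up the faster search, Sections~\ref{sec:away} and~\ref{sec:near} treat its two regimes, and Sections~\ref{sec:together} and~\ref{sec:worst} prove the two space bounds of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

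\section{Preliminaries}\label{sec:prelim}
Logarithms are binary, and $n$ is at least a sufficiently large constant. Children in $T$ are ordered by label.

\subsection{Top DAGs}
A \emph{cluster} is an ordered, edge-labeled tree with at least one edge, in which one leaf may be \emph{marked}. The path from the root to the marked leaf is its \emph{spine}. The \emph{vertical merge} of a marked cluster $A$ and a cluster $B$ identifies the marked leaf of $A$ with the root of $B$, and keeps only the mark of $B$, if any. The \emph{horizontal merge} of $A$ and $B$, at most one of them marked, identifies their roots and puts the children from $A$ first. A \emph{top DAG} of $T$ is a DAG whose sinks are single edges, whose other nodes are merges of their two children, and whose root evaluates to the unmarked tree $T$. Its height is unrestricted. (Distinguishing marked from unmarked sinks changes the size by at most a factor two.) Note that $\log n_T=O(g)$.

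\subsection{Lists and Items}
We use a normal form similar to that of Gasc\'on et al.~\cite{GLMRS}. An \emph{item} represents a labeled edge together with the whole subtree below it. A \emph{list} is an item or a \emph{concatenation} $A=BC$ of two lists. It represents a sequence of $|A|$ sibling items with increasing labels. Each item has a \emph{spine word}
\[(a_1,F_1)(a_2,F_2)\cdots(a_r,F_r),\qquad a_r=\bot,\]
describing a downward path $z_1,\dots,z_r$ from the lower endpoint $z_1$ of its edge. The edge $z_iz_{i+1}$ has label $a_i$, and the possibly empty list $F_i$ represents all other edges out of $z_i$. The symbol $\bot$ matches no character.

\begin{lemma}\label{lem:normal}
The trie can be represented by $O(g)$ lists, including a list $s$ of the edges out of the root. With $O(g)$ space, the spine word of any item can be read from left to right in constant time per letter.
\end{lemma}
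\begin{proof}
Process the top DAG bottom-up. An unmarked cluster $C$ gets a list $\lst(C)$. A marked cluster gets the label $\lab(C)$ of its first spine edge, lists $\lft(C)$ and $\rgt(C)$ for the siblings of that edge, and a word $\tail(C)$ with one letter for each inner node of the spine. Concatenation with an empty object returns the other operand.

An unmarked edge is an item with word $(\bot,\emptyset)$. A marked edge has empty $\lft$, $\rgt$, and $\tail$. A horizontal merge of two unmarked clusters concatenates their lists. If one cluster is marked, the merge inherits its data, and the other list is prepended to $\lft$ or appended to $\rgt$. For a vertical merge $C$ of $A$ and $B$ there are two cases.
\begin{itemize}
\item If $B$ is marked, $C$ inherits the data of $A$, except that $\tail(C)=\tail(A)\,(\lab(B),\lft(B)\rgt(B))\,\tail(B)$.
\item Otherwise $\lst(C)=\lft(A)\,x\,\rgt(A)$, where the new item $x$ has label $\lab(A)$ and word $\tail(A)\,(\bot,\lst(B))$.
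\end{itemize}
Each merge creates $O(1)$ lists, letters, and binary concatenations of words.

Reading the words is real-time grammar traversal~\cite{GKPS}. As suggested in~\cite{BGGLW}, we use persistent queues, which support appending at the back and removing from the front in constant worst-case time and space on a pointer machine~\cite{HM}. Each word $X$ stores its first letter and a queue $Q(X)$ of words that spell the rest. For a letter the queue is empty, and for $X=YZ$ it is $Q(Y)$ with $Z$ appended. We keep a stack of nonempty queues. To start a word $X$, output its first letter and push $Q(X)$ if it is nonempty. To continue, remove the first word from the top queue, discard that queue if it is now empty, and start the removed word.
\end{proof}

\subsection{The Search Graph}
The nodes of the \emph{search graph} $G$ are the lists. A concatenation has a \emph{horizontal edge} of length $0$ to each of its two children. An item has a \emph{vertical edge} of length $i$ to each nonempty $F_i$ in its spine word. Vertical edges are not stored, and parallel edges are regarded as distinct. The graph is finite and acyclic. We discard nodes unreachable from $s$, and store with each node $v$ the length $d(v)$ of a shortest walk from $s$ to $v$. Along a walk of length $\ell$, the value of $d$ grows by at most $\ell$.

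Searching for $P$ traces the \emph{search walk} from $s$. Let $t$ be its current length, so that $P[1,t]$ is matched. In a list, we follow horizontal edges to the item labeled $P[t+1]$, and stop if there is none. At that item, we read the spine word up to the first $i$ for which $t+i=|P|$ or $P[t+i+1]\ne a_i$. If $P$ is exhausted or $F_i$ is empty, we stop with $t+i$ characters matched. Otherwise we follow the vertical edge to $F_i$. This finds the longest matching prefix, and reading spine words takes $O(|P|)$ time in total.

\begin{lemma}\label{lem:count}
For any node $v$ and integer $M\ge0$, at most $N_{M+1}$ walks from $v$ to an item have length at most $M-d(v)$.
\end{lemma}
\begin{proof}
Prepend a shortest walk from $s$ to $v$. A walk of length $t$ from $s$ to an item spells a trie node of depth $t+1$. Since siblings have distinct labels, it is the search walk of the string of that node. Hence distinct walks give distinct nodes.
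\end{proof}

\section{Biased Horizontal Access}\label{sec:biased}
In a \emph{ranged DAG} every node has an interval of characters, its \emph{range}. Every node that is not a sink has two children, whose ranges are disjoint and contained in its own. The search for a character $\alpha$ descends through the nodes whose range contains $\alpha$, and \emph{succeeds} if it reaches a sink. The horizontal edges of $G$ form a ranged DAG, in which the range of a list extends from its first to its last label.

A \emph{cost assignment} gives the two edges out of each node real costs $c_0,c_1$ with $2^{-c_0}+2^{-c_1}\le1$. In particular, costs are positive. They will only determine the shape of the data structure and are not stored.

\begin{lemma}\label{lem:biased}
A ranged DAG with a cost assignment can be stored in linear space so that a successful search from any node takes $O(1+C)$ time, where $C$ is the cost of its path. An unsuccessful search takes $O(1+C')$ time, where $C'$ is the largest cost of a path from its starting node.
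\end{lemma}
\begin{proof}
By lowering costs, assume that the two probabilities $p=2^{-c}$ at each node sum to $1$. Call an edge with the larger probability \emph{heavy} and the other one \emph{light}. Light edges cost at least $1$. Put $w(v)=1$ for a sink, and $w(v)=w(v')/p$ if the heavy edge $v\to v'$ has probability $p$. Let $r(v)=\lfloor\log w(v)\rfloor$. Define a forest $Z$ in which $v'$ is the parent of $v$ if $r(v')=r(v)$, and all other nodes are roots. Give each node an interval in $[0,1)$:
\[
J(v)=2^{-r(v)-1}\,[w(v'),w(v))\ \text{ for a non-root},\qquad J(v)=2^{-r(v)-1}\,[0,w(v))\ \text{ for a root}.
\]
Going down in $Z$, these intervals are disjoint and increasing, while the ranges are nested and growing. A root has $|J(v)|\ge1/2$. For a non-root, $|J(v)|$ is at least half the probability of its light edge.

\emph{Searching in $Z$.} Suppose the search is at $v$. Let $z$ be the highest ancestor of $v$ in $Z$ whose range contains $\alpha$; here every node is its own ancestor and descendant. The search goes from $v$ to $z$ along heavy edges. A node comparable with $z$ is a descendant of $z$ exactly when its range contains $\alpha$. By also testing its parent, we can tell in constant time whether it equals $z$. We now find $z$ in $O(1+\log(1/|J(z)|))$ time, adapting the recursion of~\cite{BGGLW}.

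Consider a set $Y$ of nodes whose intervals lie in a dyadic interval $I$, starting with all of $Z$ and $I=[0,1)$. A \emph{leaf} of $Y$ is a member with no proper descendant in $Y$. Let $Y_0$ be the members whose interval lies in the left half of $I$. Let $Y_1$ be the non-leaf members whose interval lies in the right half. Recurse on both sets; this terminates because all intervals have positive length. Each leaf $u$ of $Y$ gets a record. If $u\in Y_0$, it reuses its record as a leaf of $Y_0$. Otherwise it gets a new record that stores those of the following that exist:
\begin{itemize}
\item the node $u$, and the unique ancestor of $u$ in $Y$ whose interval meets both halves of $I$;
\item for $b=0,1$, the lowest ancestor $y_b$ of $u$ in $Y_b$, and a pointer to the record of some leaf of $Y_b$ descending from $y_b$.
\end{itemize}
A node that gets a new record belongs to neither $Y_0$ nor $Y_1$, so the space is linear. Each node $v$ also points to the record of some leaf of $Z$ descending from it, and the search starts there.

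The invariant is that $z\in Y$ and that we hold the record of a leaf $u$ of $Y$ descending from $z$. If $u\in Y_0$ then $z\in Y_0$, so the invariant already holds one level deeper. Otherwise, test the first two nodes of the record. If neither is $z$, then $z\in Y_0\cup Y_1$, and $z\in Y_0$ exactly when $y_0$ exists and its range contains $\alpha$. If $z\in Y_b$ then $y_b$ descends from $z$, so following pointer $b$ preserves the invariant. Since $J(z)\subseteq I$ throughout, we visit at most $1+\log(1/|J(z)|)$ records.

\emph{Total time.} After finding $z$, we stop if it is a sink or if no child's range contains $\alpha$. Otherwise we move to that child and repeat. An iteration ending in a light edge takes time proportional to the cost of that edge. An iteration ending in a heavy edge has $z$ equal to a root of $Z$, takes constant time, and decreases $r$. A maximal heavy subpath from $v$ to $v''$ has cost $\log(w(v)/w(v''))$, so $r$ decreases on it at most one plus its cost many times. The number of such subpaths exceeds the number of light edges by at most one. A final iteration at a sink takes constant time. A final unsuccessful iteration takes no longer than if the light edge out of $z$ had been taken.
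\end{proof}

\section{A Simple Index}\label{sec:simple}
Suppose $w$ is a positive function on lists with $w(A)=w(B)+w(C)$ whenever $A=BC$. It \emph{induces} the cost assignment $\cost(A\to B)=\log(w(A)/w(B))$. Vertical edges always have cost zero.

\subsection{Data Structure}
We store the structure of Lemma~\ref{lem:normal} and two instances of Lemma~\ref{lem:biased}. The \emph{uniform} instance is induced by $w(A)=|A|$. It searches any list $A$, successfully or not, in $O(1+\log|A|)$ time. The second instance is induced by the number of trie leaves represented by a list.

\subsection{Searching}
The uniform instance alone answers a query in $O(m\log\sigma)$ time. It also serves as a \emph{guard} for any other method. Whenever the search of a list $A$ begins, we run the uniform search in lockstep with the other method, and end the query if it reports failure. This slows successful list searches by a constant factor, and limits the one unsuccessful list search to $O(1+\log|A|)$ time.

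Now use the second instance with the guard. The number of leaves is at most $k$ at $s$, is at least $1$ everywhere, and does not increase along vertical edges. So the search walk costs at most $\log k$. Since also $|A|\le k$, the query takes $O(m+\log k)$ time. Running both algorithms in lockstep proves Theorem~\ref{thm:simple}.

\section{Rounds and Layers}\label{sec:rounds}
We turn to the $O(g\log^\epsilon n)$ bound of Theorem~\ref{thm:main}, and assume $\epsilon\le1$.

\subsection{Rounds}
The function $\tau(m)=m+\log N_m$ is increasing. We create \emph{round} $j$ if some $1\le m'\le h$ has $2^{j-1}<\tau(m')\le2^j$, and let $m_j$ be the largest such $m'$. A query executes the rounds in increasing order, and round $j$ searches for $P[1,\min(m,m_j)]$ from scratch. The query stops once a round finds a mismatch or has $m_j\ge\min(m,h)$. The last round executed has $2^j<2\tau(m)$, so it suffices to implement round $j$ in $O(2^j)$ time.

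For a fixed round write $M=m_j-1$ and $N=N_{m_j}$. The search walk has length at most $M$, and
\begin{equation}\label{eq:round}
M+\log N\le 2^j,\qquad \log N\le 1+(M+1)\log\sigma .
\end{equation}
Every list on the walk has at most $\min(\sigma,N)$ items. The guard therefore handles an unsuccessful list search within the time bound, and we only analyze the part of the walk before it. Rounds with $M<2$ use the uniform instance alone, so from now on $M\ge2$.

\subsection{Layers}
A \emph{layer} consists of a set $D$ of nodes of $G$, called its \emph{domain}, a cost assignment on the edges out of the concatenations in $D$, and a subset of these edges called \emph{stops}. Every horizontal edge leaving $D$ is a stop, and unless we say otherwise there are no others. A \emph{move} from $v\in D$ advances the search walk. From a concatenation, it follows horizontal edges until it reaches an item or has traversed a stop. From an item, it reads the spine word and traverses one vertical edge, or ends the search.

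Every node has a \emph{directory}: a linked list of its records in the layers whose domains contain it. Let $K$ be the largest length of a directory. We will verify in Section~\ref{sec:together}, from the definitions of the domains alone, that
\begin{equation}\label{eq:K}
K=O(\log^{\epsilon/2}n).
\end{equation}

\begin{lemma}\label{lem:layers}
The layers can be stored in $O(gK^2)$ space so that a move of cost $C$ that reads $\ell$ spine letters takes $O(1+C+\ell)$ time. The move returns the node reached and, if that node is in the domain, its record in the same layer.
\end{lemma}
\begin{proof}
In each layer, redirect every stop to a new sink that has the range of its head and the required pointers, and apply Lemma~\ref{lem:biased}. This takes $O(gK)$ space in total. For each item and each layer containing it, store the first $K$ letters of its spine word as a linked list, with pointers to the records of the lists $F_i$ in that layer. This takes $O(gK^2)$ space. A move that reads more than $K$ letters uses Lemma~\ref{lem:normal}, and can afford to scan the directory of the node it reaches.
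\end{proof}

Thus a separate directory lookup is needed only when we change layers.

\section{Searching Away from the Horizon}\label{sec:away}

\subsection{Discounted Weights}
For a \emph{threshold} $\theta$, let $U_\theta=\{v:d(v)\le\theta\}$. No horizontal edge leaves $U_\theta$. For a \emph{rate} $\rho\ge1$ and $v\in U_\theta$, define
\[W_{\rho,\theta}(v)=\sum_\pi 2^{-\rho|\pi|},\]
where $\pi$ ranges over the walks inside $U_\theta$ from $v$ to an item, and $|\pi|$ is the length of $\pi$. The empty walk is included when $v$ is an item. This function is at least $1$ and additive on concatenations, so it induces costs on $U_\theta$.

\begin{lemma}\label{lem:discount}
Suppose $\rho(M-\theta)\ge\log(4N)$. Under $W_{\rho,\theta}$, every walk of length $\ell$ inside $U_\theta$ costs at most $\rho\ell+\log(2N)$.
\end{lemma}
\begin{proof}
Write $W=W_{\rho,\theta}$ and $R=M-\theta$, and let $W^*$ be the maximum of $W$. Fix $v\in U_\theta$. By Lemma~\ref{lem:count}, at most $N$ walks from $v$ to an item have length at most $R$. Any longer walk consists of one of these, then a vertical edge on which the length first exceeds $R$, and then an arbitrary remainder. The vertical edges out of an item have distinct integer lengths. Therefore
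\[W(v)\le N+NW^*\sum_{y\in\mathbb Z,\ y>R}2^{-\rho y}\le N+2N2^{-\rho R}\,W^*\le N+W^*/2,\]
and so $W^*\le2N$.

A vertical edge $x\to F$ of length $i$ inside $U_\theta$ satisfies $W(x)\ge2^{-\rho i}W(F)$. Hence every edge $u\to u'$ of length $i\ge0$ inside $U_\theta$ costs at most $\rho i+\log W(u)-\log W(u')$. Summing along the walk proves the claim.
\end{proof}

\subsection{Sharing Layers Between Rounds}
Assign to each round a threshold $\theta\in[3M/4,7M/8]$ that is a power of $7/6$, and as its rate the least power of two $\rho\ge1$ with $\rho M/8\ge\log(4N)$. Then $\rho M=O(M+\log N)$, and $\rho=O(\log\sigma)$ by~\eqref{eq:round}. Since $\log(2N)\le\rho\theta$, Lemma~\ref{lem:discount} gives, for every assigned pair $(\rho,\theta)$:
\begin{equation}\label{eq:tame}
\text{a walk of length $\ell$ inside $U_\theta$ costs at most $\rho(\ell+\theta)$ under $W_{\rho,\theta}$.}
\end{equation}
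We create one \emph{discount layer} for each assigned pair, with the costs induced by $W_{\rho,\theta}$. Using all of $U_\theta$ as its domain could put a node in $\Theta(\log n)$ layers, so we shrink the domains.

Fix a rate $\rho$. Let $\theta_1<\dots<\theta_q$ be the thresholds paired with $\rho$ that are at least $\log n$. Note that $q=O(\log n)$. Let $c=\lceil3/\epsilon\rceil$, and let $b\ge2$ be the least integer with $b^c>q$. Obtain $p(i)$ from $i$ by setting its lowest nonzero digit in base $b$ to zero. If $p(i)>0$, we call $\theta_{p(i)}$ the \emph{parent} of $\theta_i$, and the layer $(\rho,\theta_i)$ gets the domain
\[\{v:\theta_{p(i)}/2<d(v)\le\theta_i\}.\]
All other thresholds $\theta$, including those below $\log n$, have no parent and keep the domain $U_\theta$.

\begin{lemma}\label{lem:overlap}
Each node lies in $O(\log^{1/c}n\cdot\log\log n)$ discount layers.
\end{lemma}
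\begin{proof}
There are $O(\log\log n)$ rates. Fix one. It is paired with $O(\log\log n)$ thresholds below $\log n$. For the others, let $i'$ be the first index with $\theta_{i'}\ge d(v)$. If the layer of $\theta_i$ contains $v$, then $i\ge i'$. Moreover $p(i)<i'+5$, because $(7/6)^5>2$. So apart from five values of $i$, we have $p(i)<y\le i$ for $y=i'+5$. If the lowest nonzero digit of $i$ is that of $b^e$, then $p(i)$ is the largest multiple of $b^{e+1}$ below $y$. Thus $i$ is determined by $e$ and one digit, which leaves at most $cb=O(\log^{1/c}n)$ choices.
\end{proof}

\begin{lemma}\label{lem:away}
Consider a part of the search walk in which every node, except possibly the last, has $d(v)\le3M/4$. After one directory lookup, it can be traversed in $O(M+\log N)$ time.
\end{lemma}
\begin{proof}
Let $(\rho,\vartheta_0)$ be the pair of the round, and let $\vartheta_0>\vartheta_1>\dots>\vartheta_r$ be its chain of parents. Then $r<c$. We keep an index $i$, initially $0$. Before each move from a node $v$, we increase $i$ while $i<r$ and $d(v)\le\vartheta_{i+1}/2$, and then decrease $i$ while $d(v)>\vartheta_i$. The index stays nonnegative because $\vartheta_0\ge3M/4$. Now $v$ is in the domain of the layer $(\rho,\vartheta_i)$, and we make the move there.

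An \emph{$i$-episode} is a maximal sequence of moves made with index at least $i$. There is one $0$-episode. For $i\ge1$, an $i$-episode starts at a node with $d\le\vartheta_i/2$, and unless it is the last one it ends at a node with $d>\vartheta_i$. Its length then exceeds $\vartheta_i/2$. So there are at most $1+2M/\vartheta_i$ such episodes.

An $i$-episode stays inside $U_{\vartheta_i}$, except possibly for a final vertical edge, which costs nothing. Since costs are nonnegative, its moves with index exactly $i$ cost no more than the whole episode does under $W_{\rho,\vartheta_i}$. By~\eqref{eq:tame}, all moves with index $i$ together cost at most
\[\rho M+\rho\vartheta_i(1+2M/\vartheta_i)\le4\rho M.\]
The total cost is thus at most $4c\rho M=O(M+\log N)$.

Each change of index starts or ends an $i$-episode for some $i\ge1$. Its directory lookup takes $O(K)=O(\vartheta_i)$ time, by~\eqref{eq:K} and $\vartheta_i\ge\log n$. These lookups take $O(cM)$ time in total. Finally, there are $O(M)$ moves that start or end at an item, and every other move is followed by a change of index. Lemma~\ref{lem:layers} now gives the bound.
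\end{proof}

\section{Searching Near the Horizon}\label{sec:near}
We next handle the nodes with $d(v)>M/2$. The \emph{delay} of a walk of length $\ell$ from $u$ to $v$ is $d(u)+\ell-d(v)$. It is nonnegative and additive. The delay $\Delta=t-d(v)$ of the search walk therefore never decreases.

Let $R_0=\lceil M/\log\sigma\rceil$. The \emph{scales} of the round are the numbers $R_0,2R_0,4R_0,\dots$ that are at most $M$. There are at most $1+\min(\log M,\log\log\sigma)$ of them. The \emph{current scale} is the least scale $R>\Delta$. It exists because $\Delta<M/2$ when $d(v)>M/2$. It never decreases, and if $R>R_0$ then $\Delta\ge R/2$.

\subsection{Data Structure}
For an integer $e\ge0$, let $\Phi(v,e)$ be the number of walks from $v$ to an item of length at most $M-d(v)-e$. These are the continuations available to a search that reaches $v$ with delay $e$. Put $\varphi(v,e)=\log\max(1,\Phi(v,e))$. This function is nonincreasing in $e$, and lies in $[0,\log N]$ by Lemma~\ref{lem:count}. If there is a walk of delay $\delta$ from $u$ to $v$, then prepending it shows that
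\begin{equation}\label{eq:mono}
\varphi(u,e)\ge\varphi(v,e+\delta).
\end{equation}

For each scale $R$ we create a \emph{delay layer} with domain $\{v:M/2<d(v)\le M-5R\}$. Its stops are the horizontal edges that leave the domain or change $\lfloor d/R\rfloor$. Define
\[f_R(v,x)=\frac1R\sum_{e=4R}^{5R-1}\varphi(v,e+x),\]
and give a horizontal edge $A\to B$ of delay $\delta$ the cost $f_R(A,0)-f_R(B,\delta)$.

To see that this is a cost assignment, let $A=BC$ be in the domain, with edge delays $\delta_B$ and $\delta_C$. For $e<5R$ we have $\Phi(A,e)=\Phi(B,e+\delta_B)+\Phi(C,e+\delta_C)$. Both terms are positive, since they count walks of length at most $M-d(A)-e\ge0$. Hence $2^{-\cost(A\to B)}$ is the geometric mean of the $R$ ratios $\Phi(B,e+\delta_B)/\Phi(A,e)$, and likewise for $C$. Each geometric mean is at most the corresponding arithmetic mean, and the two arithmetic means sum to $1$.

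For each scale $R>R_0$ we also create a \emph{closing layer}. It has domain $\{v:M/2<d(v)\le M-R/2\}$, and its costs are induced by $W_{\rho',\theta'}$ with $\theta'=M-R/2$ and $\rho'=\max(1,2\log(4N)/R)$.

\subsection{Searching}
As long as the current node has $d(v)>M/2$, let $R$ be the current scale and proceed as follows.
\begin{description}
\item[Case 1: $t\le M-5R$.] Make one move in the delay layer of $R$, and repeat. The node is in the domain because $d(v)\le t$.
\item[Case 2: $t>M-5R$ and $R=R_0$.] Finish the round with the uniform instance.
\item[Case 3: $t>M-5R$ and $R>R_0$.] Move in the closing layer of this $R$ until the round ends or $d(v)\le M/2$.
\end{description}

\begin{lemma}\label{lem:delay}
The moves of Case 1 have total cost at most $12\log N$, and there are $O(M)$ of them.
\end{lemma}
\begin{proof}
At a node $v$ reached with delay $\Delta$, define the \emph{potential} to be $\varphi(v,2\Delta)$. It does not increase along the search walk. Indeed, for an edge $u\to v$ of delay $\delta$, inequality~\eqref{eq:mono} gives $\varphi(u,2\Delta)\ge\varphi(v,2\Delta+\delta)\ge\varphi(v,2(\Delta+\delta))$.

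A \emph{stage} is a maximal sequence of Case 1 moves with the same scale. Let $\Psi_a$ be the potential at the start of the $a$th stage, and let $\Psi_a=0$ if there is no such stage. We claim that stage $a$ costs at most $3(\Psi_a-\Psi_{a+4})$. Summing over $a$ then gives at most $3(\Psi_1+\Psi_2+\Psi_3+\Psi_4)\le12\log N$.

Let the stage have scale $R$ and traverse the nodes $v_0,\dots,v_r$ of $G$. Let $\delta_i$ be the delay of the edge into $v_i$, and let $\Delta_i$ be the delay of the search at $v_i$. Every move starts with delay less than $R$. Before its last edge, a move changes neither $t$ nor $\lfloor d/R\rfloor$. Hence $\Delta_i<2R$ for all $i<r$, and so
\begin{equation}\label{eq:hi}
\varphi(v_i,4R)\le\varphi(v_i,2\Delta_i)\le\Psi_a\qquad(0\le i<r).
\end{equation}
Suppose stage $a+4$ exists and starts at $z$ with delay $\Delta_z$. Its scale is at least $16R$, so $\Delta_z\ge8R$. Using~\eqref{eq:mono} and $\delta_i\le\Delta_i$, we get
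\begin{equation}\label{eq:lo}
\varphi(v_i,5R+\delta_i)\ge\varphi(z,5R+\delta_i+\Delta_z-\Delta_i)\ge\varphi(z,2\Delta_z)=\Psi_{a+4}\qquad(1\le i\le r).
\end{equation}
If there is no such stage, then $\varphi(v_i,5R+\delta_i)\ge\Psi_{a+4}$ holds trivially.

Write $f=f_R$ and $\Gamma=\Psi_a-\Psi_{a+4}\ge0$. The edge into $v_i$ costs at most $f(v_{i-1},0)-f(v_i,\delta_i)$. For a horizontal edge this is the definition, and for a vertical edge the expression is nonnegative by~\eqref{eq:mono}. So the stage costs at most
\[
\big[f(v_0,0)-f(v_r,\delta_r)\big]+\sum_{i=1}^{r-1}\big[f(v_i,0)-f(v_i,\delta_i)\big].
\]
The first bracket is at most $\varphi(v_0,4R)-\varphi(v_r,5R+\delta_r)\le\Gamma$, by~\eqref{eq:hi} and~\eqref{eq:lo}. For the others, shifting the window one position at a time gives
\[
f(v_i,0)-f(v_i,\delta_i)=\frac1R\sum_{x=0}^{\delta_i-1}\big[\varphi(v_i,4R+x)-\varphi(v_i,5R+x)\big]\le\frac{\delta_i}{R}\,\Gamma .
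\]
Since $\delta_1+\dots+\delta_{r-1}\le\Delta_{r-1}<2R$, the stage costs at most $3\Gamma$, as claimed.

It remains to count moves. Fix a stage and a value of $t$. The horizontal moves start at nodes with $t-R<d\le t$, and $\lfloor d/R\rfloor$ strictly decreases from one to the next. So there are at most two of them, and at most one move from an item. Both $t$ and the stage number are nondecreasing, so only $O(M)$ such pairs occur.
\end{proof}

\begin{lemma}\label{lem:near}
The procedure runs until the round ends or reaches a node with $d(v)\le M/2$. It takes $O(M+\log N)$ time plus $O(\log M)$ directory lookups.
\end{lemma}
\begin{proof}
Case 1 is covered by Lemmas~\ref{lem:layers} and~\ref{lem:delay}, with one lookup per stage. In the other cases the rest of the walk has length less than $5R$.

In Case 2 there are $O(1+M/\log\sigma)$ list searches left. Each takes $O(1+\min(\log\sigma,\log N))$ time, for a total of $O(M+\log N)$.

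In Case 3 the delay is at least $R/2$ from now on, so all remaining nodes have $d(v)\le M-R/2=\theta'$. The walk can therefore leave the closing layer only at a node with $d(v)\le M/2$. Since $\rho'(M-\theta')\ge\log(4N)$, Lemma~\ref{lem:discount} bounds the cost by $5R\rho'+\log(2N)=O(M+\log N)$. There are $O(M)$ moves.
\end{proof}

\section{An $O(g\log^\epsilon n)$ Space Solution}\label{sec:together}
We store the structure of Lemma~\ref{lem:normal}, the uniform instance, and all discount, delay, and closing layers. Each round has a header that lists its chain of discount layers and its scales. The header also holds the integer identifiers of the layers and the bounds that are compared with $t$ and $d(v)$, rounded down. Each directory is sorted by the first round whose header mentions the layer.

A round has three phases, and may end in any of them.
\begin{enumerate}
\item Use Lemma~\ref{lem:away} from $s$ until $t>3M/4$. The lemma applies because $d(v)\le t$.
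\item Use Lemma~\ref{lem:near} until $d(v)\le M/2$.
\item Use Lemma~\ref{lem:away} to finish. The rest of the walk has length less than $M/4$, so its nodes have $d\le3M/4$.
\end{enumerate}
All phases follow the search walk, so the answer is correct.

\paragraph{Time.} Round $j$ takes $O(M+\log N)=O(2^j)$ time plus $O(\log M)=O(j)$ directory lookups. The header of round $j'$ mentions $O(j')$ layers. Hence each of these lookups ends within the first $O(j^2)$ entries of a directory, and together they take $O(j^3)=O(2^j)$ time. By Section~\ref{sec:rounds}, a query takes $O(m+\log N_m)$ time.

\paragraph{Space.} A node $v$ lies in a delay or closing layer of round $j$ only if $d(v)\le M<2d(v)$. By~\eqref{eq:round}, $\tau(m_j)$ then lies between $d(v)$ and $O(d(v)\log\sigma)$. This allows $O(\log\log n)$ values of $j$, each with $O(\log\log n)$ scales. Together with Lemma~\ref{lem:overlap} we get
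\[K=O\big(\log^{\epsilon/3}n\cdot\log\log n+(\log\log n)^2\big)=O(\log^{\epsilon/2}n),\]
which proves~\eqref{eq:K}. By Lemma~\ref{lem:layers}, the layers take $O(g\log^\epsilon n)$ space. There are $O(\log n_T)=O(g)$ headers, each of size $O(\log\log n)$. This proves Theorem~\ref{thm:main} with space $O(g\log^\epsilon n)$.

\section{An $O(n_T/\log_\sigma n_T)$ Space Solution}\label{sec:worst}
For the worst-case bound it is enough to share small clusters, and we can use weights that depend on depth.

Suppose the edges of $T$ are partitioned into clusters obtained from single edges by merges. Replacing each cluster by one edge gives a \emph{contracted tree}, whose non-leaf nodes are the roots of the clusters. Give each trie node of depth $i$ the weight $2^{-i}/N_i$, so that the total weight is at most $2$. Let $w(y)$ be the total weight of the subtree of $T$ at $y$. For a cluster $C$ with root $y$, let $w(C)$ be the sum of $w(y')$ over the children $y'$ of $y$ in $C$. The range of $C$ is the interval spanned by the labels of the edges to these children.

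At each $y$, make the clusters rooted at $y$ the leaves of a binary tree. Apply Lemma~\ref{lem:biased} with the costs induced by $w$, and again with uniform costs as a guard. Each cluster points to a linked list of its spine labels, and to a dictionary for the cluster regarded as a trie of its own. Identical clusters share both.

To search from $y$, select the cluster $C$ whose range contains the next character, and stop if there is none. If $C$ is marked and its whole spine matches, continue from its marked leaf. Otherwise the longest match ends in $C$, and we finish with one query to the dictionary of $C$.

Selecting $C$ takes $O(1+\log(w(y)/w(C)))$ time. If the search continues from $y'$, then $w(C)\ge w(y')$. The last selected cluster has weight at least $2^{-m}/N_m$. The selection times thus telescope to $O(m+\log N_m)$, and a failed selection takes $O(1+\log N_m)$ time. When all clusters are single edges, the final query is trivial. So every trie has a linear-space dictionary with query time $O(m+\log N_m)$, and we use this dictionary for the clusters. The nodes of $C$ within reach of the rest of the pattern have depth at most $m$ in $T$. Hence the final query also takes $O(m+\log N_m)$ time.

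It remains to choose the partition. We use a counting argument in the style of~\cite{BGLW,DG}.

\begin{lemma}\label{lem:partition}
For every $L\ge1$, the trie has a partition into $O(1+n_T/L)$ clusters of at most $L$ edges each.
\end{lemma}
\begin{proof}
Start from single edges, and perform merges for as long as some merge yields a cluster of at most $L$ edges. Suppose the final contracted tree has $q\ge2$ edges. Two of its edges can be merged if they meet at a non-root node with exactly one child, or if they are adjacent siblings and one of them ends in a leaf. At least $q/2$ edges end in a node with at most one child, and each such edge belongs to a mergeable pair. So there are at least $q/4$ mergeable pairs, each covering more than $L$ edges of $T$. An edge of the contracted tree belongs to at most four pairs. Therefore $qL/4\le4n_T$.
\end{proof}

Let $L=\lfloor\frac12\log_{4\sigma}n_T\rfloor$. If $L=0$, then $\log_\sigma n_T=O(1)$ and the linear-space dictionary suffices. Otherwise $L=\Theta(\log_\sigma n_T)$, and the contracted tree with its search structures takes $O(n_T/L)$ space. Counting shapes, labels, and marks, there are $O(L^2(4\sigma)^L)$ distinct clusters. Their shared structures take $O(L^3\sqrt{n_T})=O(n_T/L)$ space. Choosing the smaller of this dictionary and that of Section~\ref{sec:together} completes the proof of Theorem~\ref{thm:main}.

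\section{Lower Bound}\label{sec:lower}
We prove Theorem~\ref{thm:lower}. For each pattern length, the algorithm is a ternary decision tree. As in~\cite{BGGLW}, we use the fact that the patterns reaching one leaf form a product of intervals.

First run the algorithm on a prefix of length $m$ of a string in $S$, which exists since $m\le h$. If some position were never compared, we could put a character there that does not occur in $S$, and the pattern would still be accepted. So at least $m$ comparisons are needed.

Next, some depth $1\le i\le m$ has at least $(N_m-1)/m$ trie nodes. Suppose the strings of two of them reach the same leaf of the decision tree for length $i$. They differ at some position. Since $S$ is separated, the interval for that position contains a character that does not occur in $S$. The leaf then accepts a pattern containing that character, a contradiction. So the tree has at least $(N_m-1)/m$ leaves.

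The worst-case number of comparisons is therefore at least
\[\max\Big(m,\ \log_3\frac{N_m-1}{m}\Big)=\Omega(m+\log N_m),\]
which is the bound of Theorem~\ref{thm:lower}.

\end{document}
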